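\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\DeclareMathOperator{\dens}{dens}

\title[Moduli of infinite disjoint covering systems]
{On Divisibility among the Moduli of Infinite Disjoint Covering Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that when the integers are partitioned into two or more
arithmetic progressions, possibly infinitely many, the modulus of each
progression divides the modulus of another. This settles a conjecture of
Bar\'at and Varj\'u. We also show that if the partition is infinite and
its moduli have bounded multiplicity, then they contain an infinite
divisibility chain.
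\end{abstract}

\maketitle

\section{Introduction}

A \emph{disjoint covering system} is a family of residue classes
$A_i=a_i+d_i\Z$, $i\in I$, which partitions the integers. The index set
$I$ may be infinite. In 2005, Bar\'at and Varj\'u \cite{BV} conjectured
that the answer to the following question is yes.

\medskip
\begin{quote}
Given a disjoint covering system with more than one class, and an index
$i$, must there be an index $j\ne i$ with $d_i\mid d_j$?
\end{quote}
\medskip

For finite systems this follows from the classical argument of Mirsky,
Newman, Davenport and Rado. For infinite systems, Bar\'at and Varj\'u
proved it when $d_i$ has at most two distinct prime factors. They also
proved it for \emph{saturated} systems, those with $\sum_j1/d_j=1$, when
the product of the prime factors of $d_i$ is at most $1254$. Bollob\'as
\cite{Bo} later showed that one modulus divides another when the moduli
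are composed of a fixed finite set of primes. Earlier work on infinite
systems includes \cite{St}, \cite{FS} and \cite{Le}.

The question is an infinite counterpart of Schinzel's conjecture, proved
in \cite{BBMST}, that every finite cover of $\Z$ by classes with moduli
greater than $1$ has one modulus dividing another. For infinite covers
some restriction on overlaps is needed, because one can list the integers
and cover the $k$th of them by a class modulo the $k$th prime.

We prove the conjecture in full, in a stronger form. Call a family of
residue classes an \emph{exact $m$-cover}, where $m$ is a positive
integer, if every integer lies in exactly $m$ of its members. The
\emph{multiplicity} of $d$ is the number of indices $i$ with $d_i=d$. It
is at most $md$, so an infinite exact $m$-cover has infinitely many
different moduli. By a \emph{chain} we always mean an infinite, strictly
increasing sequence of positive integers in which each term divides the
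next.

\begin{main}
Let $\{a_i+d_i\Z\}_{i\in I}$ be a finite or infinite exact $m$-cover.
\begin{enumerate}
\item[(a)] If $d_i>1$ and $p$ is the least prime factor of $d_i$, then
$d_i\mid d_j$ for at least $p-1$ indices $j\ne i$.
\item[(b)] If $I$ is infinite and the multiplicities are bounded, then
the moduli contain a chain.
\end{enumerate}
Both statements are best possible. The number $p-1$ is attained for every
value of $d_i$. For every function $f$ tending to infinity, there is an
infinite disjoint covering system whose moduli contain no chain and in
which each $d$ has multiplicity at most $\max(3,f(d))$.
\end{main}

Part (a) with $m=1$ proves the conjecture. Part (b) lets us say exactly
which sets of integers can supply the moduli of an infinite system.

\begin{cor}
For a set $D$ of positive integers, the following are equivalent.
\begin{enumerate}
\item Some infinite disjoint covering system has distinct moduli, all in
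$D$.
\item For some $m$, some infinite exact $m$-cover with bounded
multiplicities has all its moduli in $D$.
\item $D$ contains a chain.
\end{enumerate}
With no condition on the multiplicities, an infinite exact $m$-cover with
moduli in $D$ exists if and only if the set of all divisors of elements
of $D$ contains a chain.
\end{cor}

Here is the plan of the proof. The classical argument compares Fourier
coefficients, and it relies on the classes having total density $m$. In
an infinite disjoint covering system the sum $\sum1/d_j$ can be as small
as we please, as the last construction in Section~V shows. So density
says little about the classes that we are looking for.

We use topology instead. In the profinite completion $\Zh$, which is also
discussed in connection with infinite covers in \cite{FK}, the points
lying in $m$ of the classes form a dense open set. This set may have tiny
measure, but it contains a translate of every finite set. We take the
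finite set to be a complete residue system modulo $N$ which is a product
of sets, one for each prime. Each class that meets such a system cuts out
a full residue class in it. This gives our first Proposition, which
extracts finite covers from an infinite one. We write $(a,b)$ for the
greatest common divisor.

\begin{prop}
Let $\{A_i=a_i+d_i\Z\}_{i\in I}$ be an exact $m$-cover. Let $N$ and $L$
be coprime positive integers, and let $z\in\Z$. Then there is a finite
set $J\subseteq I$ such that
\begin{enumerate}
\item[(i)] the classes $a_j+(d_j,N)\Z$, $j\in J$, form an exact
$m$-cover;
\item[(ii)] $a_j\equiv z\pmod{(d_j,L)}$ for every $j\in J$;
\item[(iii)] $J$ contains every $i$ for which $z\in A_i$.
\end{enumerate}
\end{prop}

For part (a) we take $N=d_i$. The modulus $N$ then occurs in the finite
cover (i), and all the other moduli there divide it. By the Zn\'am--Newman
theorem it occurs at least $p$ times, and each occurrence comes from a
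multiple of $d_i$.

When the moduli are distinct, repeated use of part (a) produces a chain.
When they may repeat, this process can stop, since the multiples it finds
may all equal $d_i$. To get past this, we separate the prime factors below
a given prime $p$ from the rest, and apply Proposition~1 only to the rest.
Condition (ii) keeps track of what happens at the small primes. The
outcome is our second Proposition.

\begin{prop}
Suppose that the moduli of an exact $m$-cover contain no chain, and let
$p$ be a prime dividing one of them. Then some modulus divisible by $p$
has multiplicity at least
\[
p\prod_{\substack{q<p\\ q\text{ prime}}}\Bigl(1-\frac1q\Bigr).
\]
\end{prop}

For finite disjoint covering systems, a bound of this kind was conjectured
by Burshtein \cite{Bu} and proved by Simpson \cite{Si} and by Berger,
Felzenbaum and Fraenkel \cite{BFF}. The density comparison that ends our
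proof of Proposition~2 is the one used in that work. The bound tends to
infinity with $p$. Thus a system with bounded multiplicities and no chain
involves only finitely many primes, and Dickson's lemma then shows that it
is finite.

\section{Technical Lemmas and Their Proofs}

The three lemmas of this section are known. We include their short proofs
to keep the paper self-contained. The first is the Zn\'am--Newman theorem
\cite{Ne}, in a form valid for exact $m$-covers; see \cite{Su} for
refinements.

\begin{lemma}
Let $N>1$ have least prime factor $p$. Let $\{b_j+n_j\Z\}_{j\in J}$ be a
finite exact $m$-cover in which every $n_j$ divides $N$. If $n_j=N$ for
some $j$, then $n_j=N$ for at least $p$ indices $j$.
\end{lemma}

\begin{proof}
Put $e(x)=e^{2\pi ix}$ and $J_0=\{j\in J:n_j=N\}$. For $1\le r\le p-1$,
the covering property gives
\[
0=m\sum_{x=0}^{N-1}e\Bigl(\frac{rx}N\Bigr)
 =\sum_{j\in J}e\Bigl(\frac{rb_j}N\Bigr)
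  \sum_{t=0}^{N/n_j-1}e\Bigl(\frac{rt}{N/n_j}\Bigr).
\]
If $j\notin J_0$, then $N/n_j\ge p>r$ and the inner sum vanishes. Let
$\zeta_1,\dots,\zeta_h$ be the distinct values of $e(b_j/N)$ for
$j\in J_0$, and let $c_\ell\ge1$ be the number of times that $\zeta_\ell$
occurs. Then
\[
c_1\zeta_1^r+\dots+c_h\zeta_h^r=0\qquad(1\le r\le p-1).
\]
The matrix $(\zeta_\ell^r)_{1\le r,\ell\le h}$ is invertible by
Vandermonde's formula. So $h\le p-1$ would force every $c_\ell$ to be
zero. Hence $|J_0|\ge h\ge p$.
\end{proof}

The second is Dickson's lemma.

\begin{lemma}
Let $s_1,s_2,\dots$ be positive integers whose prime factors lie in a
fixed finite set. Then there is an infinite subsequence in which each term
divides the next.
\end{lemma}

\begin{proof}
Every infinite sequence of nonnegative integers has an infinite
nondecreasing subsequence. Apply this to the exponents of each of the
finitely many primes in turn.
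\end{proof}

The third is a consequence of a theorem of Rogers (see
\cite[Chapter V]{HR}). We write $\dens B$ for the density of a periodic
set $B\subseteq\Z$.

\begin{lemma}
Let $Q$ be a finite set of primes, and let $S$ be a finite set of positive
integers all of whose prime factors lie in $Q$. Then, for any integers
$b_s$,
\[
\dens\bigcup_{s\in S}(b_s+s\Z)\ \ge\
\prod_{q\in Q}\Bigl(1-\frac1q\Bigr)\sum_{s\in S}\frac1s .
\]
\end{lemma}

\begin{proof}
Choose $n$ so large that every $s\in S$ divides $\prod_{q\in Q}q^n$, and
regard the classes as product sets in $\prod_{q\in Q}\Z/q^n\Z$. Pick
$q\in Q$, and replace the $q$-coordinate of every $b_s$ by $0$. We claim
that the union does not grow.

To see this, fix all the coordinates other than the $q$-coordinate. The
classes that meet the resulting copy of $\Z/q^n\Z$ are the same before and
after the replacement, and their traces on it keep their sizes. After the
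replacement the traces are nested. Their union is then the largest trace,
which is no larger than the union was before. This proves the claim.

Doing this for each $q\in Q$ shows that
\[
\dens\bigcup_{s\in S}(b_s+s\Z)\ \ge\ \dens\bigcup_{s\in S}s\Z .
\]
The set on the right contains, for each $s\in S$, the integers $st$ with
$t$ divisible by no prime in $Q$. These sets are disjoint for different
$s$, and they have densities $s^{-1}\prod_{q\in Q}(1-1/q)$.
\end{proof}

\section{Proof of Proposition 1}

Let $\Zh=\prod_p\Z_p$ be the product of the rings of $p$-adic integers,
with the product topology, and let $v_p$ be the $p$-adic valuation. For
$x,y\in\Zh$, the congruence $x\equiv y\pmod d$ means that
$x_p\equiv y_p\pmod{p^{v_p(d)}}$ for every prime $p$. By the Chinese
Remainder Theorem, $\Z$ is dense in $\Zh$. Put
\[
\widehat A_i=\{x\in\Zh:x\equiv a_i\pmod{d_i}\}.
\]
This set is open, and $\widehat A_i\cap\Z=A_i$.

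No point lies in $\widehat A_i$ for $m+1$ different indices $i$. Otherwise
the intersection of those sets would be nonempty and open, so it would
contain an integer covered $m+1$ times. Therefore the set
\[
U=\{x\in\Zh:x\in\widehat A_i\text{ for exactly $m$ indices }i\}
\]
is the union of all the $m$-fold intersections of the $\widehat A_i$. In
particular $U$ is open. It is also dense, because it contains $\Z$.

Now define
\[
T=\bigl\{t\in\Zh:t_p\in\{0,1,\dots,p^{v_p(N)}-1\}
\text{ for every prime }p\bigr\}.
\]
Thus $t_p=0$ whenever $p\nmid N$. The set $T$ has $N$ elements, it
contains $0$, and it is a complete residue system modulo $N$. Also let
\[
R=\{x\in\Zh:x\equiv z\pmod L\}\ \cap\bigcap_{i:\,z\in A_i}\widehat A_i ,
\]
which is an open set containing $z$. Each translate $U-t$ is dense and
open, and so is the intersection of finitely many such translates. Hence
there is an $x\in R$ with
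\begin{equation}\label{inU}
x+t\in U\qquad\text{for every }t\in T.
\end{equation}
We take
\[
J=\{j\in I:\widehat A_j\text{ meets }x+T\}.
\]
Then $|J|\le mN$. Property (iii) holds because $x\in R$ and $0\in T$.

Fix $j\in J$, and choose $t'\in T$ with $x+t'\in\widehat A_j$. If
$p\mid L$, then $p\nmid N$ and so $t'_p=0$. It follows that
$x_p\equiv a_j\pmod{p^{v_p(d_j)}}$. We also have
$x_p\equiv z\pmod{p^{v_p(L)}}$, since $x\in R$. Together these give (ii).

For (i), we first show that for this $j$ and every $t\in T$,
\begin{equation}\label{trace}
x+t\in\widehat A_j\quad\Longleftrightarrow\quad
x+t\equiv a_j\pmod{(d_j,N)} .
\end{equation}
The forward implication is clear. For the converse, assume the congruence
on the right and let $p$ be any prime. We must check that
\begin{equation}\label{local}
x_p+t_p\equiv a_j\pmod{p^{v_p(d_j)}} .
\end{equation}
If $v_p(d_j)\le v_p(N)$, this is part of our assumption. If
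$v_p(d_j)>v_p(N)$, then
\[
x_p+t_p\equiv a_j\equiv x_p+t'_p\pmod{p^{v_p(N)}} .
\]
Both $t_p$ and $t'_p$ lie in $\{0,\dots,p^{v_p(N)}-1\}$, so they are
equal. Now \eqref{local} follows from $x+t'\in\widehat A_j$. This proves
\eqref{trace}.

Finally, let $n$ be any integer, and take the $t\in T$ with
$x+t\equiv n\pmod N$. By \eqref{trace} and the definition of $J$, the
indices $j\in J$ with $n\equiv a_j\pmod{(d_j,N)}$ are precisely the
indices $j\in I$ with $x+t\in\widehat A_j$. By \eqref{inU} there are
exactly $m$ of them. This proves (i). \qed

\section{Proof of Proposition 2}

Write each modulus as
\[
d_i=s_iu_i,
\]
where the prime factors of $s_i$ are less than $p$ and those of $u_i$ are
at least $p$. We use the absence of chains twice.

First, the numbers $u_i$ contain no chain. Suppose that
$u_{i_1},u_{i_2},\dots$ were one. By Lemma~2 we could pass to a
subsequence along which each $s_{i_k}$ divides the next, and then the
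moduli $d_{i_k}$ would form a chain. Since some $u_i$ is divisible by $p$,
it follows that there is a value $u$ among the $u_i$ which is divisible by
$p$ and is not a proper divisor of any $u_j$. The least prime factor of
$u$ is $p$. Setting $I_0=\{i\in I:u_i=u\}$, we have
\begin{equation}\label{maximal}
u\mid d_j\quad\Longleftrightarrow\quad j\in I_0 .
\end{equation}

Second, $I_0$ is finite. Otherwise, as every modulus has finite
multiplicity, the $s_i$ with $i\in I_0$ would take infinitely many
distinct values. Lemma~2 applied to these values would give a chain among
the moduli $s_iu$.

We may therefore define
\[
L=\operatorname{lcm}\{s_i:i\in I_0\},\qquad
B=\bigcup_{i\in I_0}(a_i+s_i\Z),
\]
and we note that $(L,u)=1$. The main step is to show that
\begin{equation}\label{pfold}
\text{every $b\in B$ lies in $a_j+s_j\Z$ for at least $p$ indices
$j\in I_0$.}
\end{equation}

Let $b\equiv a_i\pmod{s_i}$ with $i\in I_0$. Choose an integer $z$ with
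\[
z\equiv b\pmod L,\qquad z\equiv a_i\pmod u .
\]
Then $z\in A_i$. Apply Proposition~1 with this $z$ and $L$, and with
$N=u$. By (iii), the resulting set $J$ contains $i$, so the modulus $u$
occurs in the finite exact $m$-cover (i). By Lemma~1, there are at least
$p$ indices $j\in J$ with $(d_j,u)=u$. By \eqref{maximal} they all belong
to $I_0$. For each of them, $s_j$ divides both $d_j$ and $L$, and so (ii)
gives
\[
a_j\equiv z\equiv b\pmod{s_j}.
\]
This proves \eqref{pfold}.

Let $S$ be the set of distinct values of $s_i$ for $i\in I_0$, and let $M$
be the largest multiplicity of a modulus $su$ with $s\in S$. Averaging
\eqref{pfold} over a period and then applying Lemma~3, we obtain
\[
p\dens B\ \le\ \sum_{i\in I_0}\frac1{s_i}\ \le\ M\sum_{s\in S}\frac1s
\ \le\ M\dens B\prod_{q<p}\Bigl(1-\frac1q\Bigr)^{-1},
\]
where $q$ runs over primes. Since $\dens B>0$ and each modulus $su$ is
divisible by $p$, the Proposition follows. \qed

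\section{Proof of Main Theorem and Its Corollary}

For part (a), apply Proposition~1 with $N=d_i$, $L=1$ and $z=a_i$. Then
$i\in J$, so the modulus $N$ occurs in the finite exact $m$-cover (i). By
Lemma~1, at least $p$ indices $j\in J$ satisfy $(d_j,d_i)=d_i$. At least
$p-1$ of them differ from $i$.

For part (b), suppose that the multiplicities are at most $M$ and that the
moduli contain no chain. By Proposition~2, every prime $p$ dividing a
modulus satisfies
\[
p\prod_{q<p}\Bigl(1-\frac1q\Bigr)\le M .
\]
By Mertens' theorem the left side is $(e^{-\gamma}+o(1))p/\log p$, so only
finitely many primes occur. But $I$ is infinite, so there are infinitely
many distinct moduli. By Lemma~2 they contain a chain, which is a
contradiction.

We turn to the claim that these results are best possible. Given $d>1$
with least prime factor $p$, take all the classes modulo $d/p$ and split
one of them into $p$ classes modulo $d$. Exactly $p$ of the resulting
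classes have modulus divisible by $d$. So the number $p-1$ in part (a)
cannot be increased.

For part (b) we use the following construction. Let $1=N_0,N_1,N_2,\dots$
be a chain, and for each $k\ge1$ let $n_k$ be a positive multiple of
$N_k$. List the integers as $z_1,z_2,\dots$, and put $R_0=\Z$. Since
$N_k/N_{k-1}\ge2$, we can successively choose classes
$R_k\subset R_{k-1}$ modulo $N_k$ with $z_k\notin R_k$. No integer lies in
every $R_k$, so
\begin{equation}\label{shells}
\Z=\bigsqcup_{k\ge1}(R_{k-1}\setminus R_k).
\end{equation}
The $k$th set here is a nonempty union of classes modulo $N_k$. Splitting
it into classes modulo $n_k$, for every $k$, gives an infinite disjoint
covering system whose moduli are the $n_k$.

Now let $f$ tend to infinity, and let $q_k$ be the largest prime not
exceeding $\max(3,\inf_{n\ge2^k}f(n))$. The $q_k$ are odd and tend to
infinity. Apply the construction with $N_k=2^k$ and $n_k=2^kq_k$. The
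modulus $n_k$ has multiplicity $q_k\le\max(3,f(n_k))$. If $n_k\mid n_\ell$
then $q_k=q_\ell$, and for each $k$ this holds for only finitely many
$\ell$. Hence the moduli contain no chain. This completes the proof of the
Main Theorem.

\medskip
It remains to prove the Corollary, and we begin with its last assertion.
Suppose that the divisors of the elements of $D$ contain a chain. Then we
can carry out the construction \eqref{shells} with every $n_k\in D$.
Taking each class $m$ times gives an infinite exact $m$-cover.

Conversely, take an infinite exact $m$-cover with moduli in $D$. Let $G$
be the set of positive integers that divide $d_i$ for infinitely many $i$.
Then $1\in G$. It is enough to show that for each $g\in G$ there is a
prime $p$ with $gp\in G$, for then $G$ contains a chain.

Suppose that this fails for some $g\in G$. There are an integer $a$ and
infinitely many indices $i$ with $g\mid d_i$ and $a_i\equiv a\pmod g$.
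Each prime divides $d_i/g$ for only finitely many of these indices. So we
can select $m+1$ of them for which the numbers $d_i/g$ are pairwise
coprime. For each selected $i$, the condition $a+gy\in A_i$ says that
\[
y\equiv\frac{a_i-a}g\pmod{d_i/g}.
\]
By the Chinese Remainder Theorem these $m+1$ congruences have a common
solution. This gives an integer covered $m+1$ times, a contradiction.

As for the three conditions, (1) clearly implies (2), and (2) implies (3)
by part (b) of the Main Theorem. Finally, assume (3), and let
$1<n_1<n_2<\cdots$ be a chain in $D$. At step $k$, take the first integer
$z$ in the list $z_1,z_2,\dots$ that is not yet covered, and add the class
$z+n_k\Z$. Such a $z$ exists because $n_\ell\ge2^\ell$, so that
$\sum_{\ell<k}1/n_\ell<1$. The earlier classes are unions of classes
modulo $n_k$ and do not contain $z$, so the new class is disjoint from
them. The integer $z_k$ is covered by the end of step $k$. We thus obtain
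an infinite disjoint covering system with the distinct moduli
$n_1,n_2,\dots$, which proves (1). \qed

\begin{thebibliography}{99}

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and
M. Tiba, \emph{On the Erd\H os covering problem: the density of the
uncovered set}, Invent. Math. \textbf{228} (2022), 377--414.

\bibitem{BV} J. Bar\'at and P. P. Varj\'u, \emph{A contribution to infinite
disjoint covering systems}, J. Th\'eor. Nombres Bordeaux \textbf{17}
(2005), 51--55.

\bibitem{BFF} M. A. Berger, A. Felzenbaum and A. S. Fraenkel, \emph{New
results for covering systems of residue sets}, Bull. Amer. Math. Soc.
(N.S.) \textbf{14} (1986), 121--126.

\bibitem{Bo} B. Bollob\'as, \emph{Remarks on a paper of J. Bar\'at and
P. P. Varj\'u}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 515--516.

\bibitem{Bu} N. Burshtein, \emph{On natural exactly covering systems of
congruences having moduli occurring at most $M$ times}, Discrete Math.
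\textbf{14} (1976), 205--214.

\bibitem{FK} M. Filaseta and A. Kalogirou, \emph{Covering systems with the
sum of the reciprocals of the moduli close to $1$}, arXiv:2407.15280.

\bibitem{FS} A. S. Fraenkel and R. J. Simpson, \emph{On infinite disjoint
covering systems}, Proc. Amer. Math. Soc. \textbf{119} (1993), 5--9.

\bibitem{HR} H. Halberstam and K. F. Roth, \emph{Sequences}, Clarendon
Press, Oxford, 1966.

\bibitem{Le} E. Lewis, \emph{Infinite covering systems of congruences which
don't exist}, Proc. Amer. Math. Soc. \textbf{124} (1996), 355--360.

\bibitem{Ne} M. Newman, \emph{Roots of unity and covering sets}, Math. Ann.
\textbf{191} (1971), 279--282.

\bibitem{Si} R. J. Simpson, \emph{Exact coverings of the integers by
arithmetic progressions}, Discrete Math. \textbf{59} (1986), 181--190.

\bibitem{St} S. K. Stein, \emph{Unions of arithmetic sequences}, Math. Ann.
\textbf{134} (1958), 289--294.

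\bibitem{Su} Z.-W. Sun, \emph{An improvement to the Zn\'am--Newman result},
Chinese Quart. J. Math. \textbf{6} (1991), no. 3, 90--96.

\end{thebibliography}

\end{document}
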